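\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{LHAP}{Local Hilbert--Arnold Problem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\def\R{\mathbb R}
\def\eps{\epsilon}
\def\lb{\lambda}
\def\gm{\gamma}
\def\id{\mathrm{id}}

\begin{document}
\title[Cyclicity of elementary polycycles]{The Hilbert--Arnold problem and an improved estimate for cyclicity of elementary polycycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $H(D)$ be the supremum of the number of limit cycles of planar polynomial vector fields of degree at most $D$. Hilbert's 16th problem asks for an estimate of $H(D)$. Arnold suggested studying the same question for generic smooth families, where it leads to a local question about polycycles.

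A \emph{$k$-parameter family} is a $C^\infty$ family $v=\{v_\eps\}$ of vector fields on $\mathbb S^2$, where $\eps$ ranges over a compact $k$-dimensional manifold. If the manifold has a boundary, we extend families smoothly across it. A property is \emph{generic} if it holds on a residual set of families in the $C^\infty$ topology.

\begin{Def}
A \emph{polycycle with $n\ge1$ vertices} is a cyclic sequence of equilibria $p_1,\dots,p_n$, not necessarily distinct, together with distinct nonconstant orbits $\gm_1,\dots,\gm_n$, called arcs, where $\gm_j$ goes from $p_j$ to $p_{j+1}$. It is \emph{elementary} if every vertex has a nonzero eigenvalue.
\end{Def}

\begin{Def}
The \emph{cyclicity} of a polycycle $\gm$ of $v_{\eps_*}$ is the least $N$ such that some neighborhood of $\gm$ contains at most $N$ limit cycles of $v_\eps$ for all $\eps$ near $\eps_*$.
\end{Def}

\begin{LHAP}
Bound, in terms of $k$, the cyclicity of the polycycles that occur in generic $k$-parameter families.
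\end{LHAP}

\begin{Def}
The \emph{elementary bifurcation number} $E(k)$ is the least number that bounds the cyclicity of all elementary polycycles in a generic $k$-parameter family. The number $E(n,k)$ is defined in the same way for polycycles with $n$ vertices.
\end{Def}

\emph{Examples.} 1) One has $E(k)=k$ for $k\le3$; see the history in \cite{D}.

2) Mourtada found generic polycycles with four saddles and cyclicity five, so $E(4)\ge5$; see \cite[Ch.~5]{R}.

3) A weak focus is sometimes regarded as a polycycle without arcs. Its cyclicity is at most $k$ \cite{Ta}, so including it would not affect our estimates.

\smallskip
Ilyashenko and Yakovenko \cite{IY2} proved that $E(k)$ is finite. Explicit estimates were found by Kaloshin \cite{Ka} and by Kaleda and Shchurov \cite{KS}. They are, respectively,
\begin{equation}\label{old}
E(k)\le 2^{25k^2},\qquad E(n,k)\le 2^{5n^2+20n}\,k^{3n}.
\end{equation}
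To our knowledge they have not been improved. Recently a proof that $H(D)$ is finite was announced in \cite{O}, and Gulkanov \cite{Gu} deduced from it that in a generic family the number of limit cycles is uniformly bounded. His argument gives no bound in terms of $k$. We do not use these two results.

\begin{Main}
In a generic $k$-parameter family every elementary polycycle has $n\le k$ vertices, and
\begin{equation}\label{main}
E(n,k)\le 2^{n(n-1)/2}\;n!\;(21k)^{2n}.
\end{equation}
The estimate remains true if all closed orbits are counted, isolated or not.
\end{Main}

The inequality $n\le k$ is from \cite{IY2}. Combining it with (\ref{main}) gives the following.

\begin{Cor}\label{cor}
For every $k\ge1$,
\[
E(k)\le 2^{\,k^2/2+3k\log_2k+9k}.
\]
\end{Cor}

Both estimates (\ref{old}) are improved for all $n$ and $k$. The leading term of Kaloshin's exponent is divided by $50$. In the Kaleda--Shchurov estimate, $5n^2$ becomes $n^2/2$ and $k^{3n}$ becomes $k^{2n}$.

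We do not determine the growth of $E(k)$, and our exponent is still quadratic. The factor $2^{n(n-1)/2}$ that remains is the one in the fewnomial theorem \cite{Kh,BS}. The next theorem shows that a linear estimate is false, and that a polynomial estimate would settle an open problem in algebraic complexity.

\begin{Thm}\label{lower}
\textup{a)} $E(k)\ge k^{1.11}$ for all large $k$.

\textup{b)} Let $f=\sum_{i=1}^s\prod_{j=1}^m f_{ij}\not\equiv0$, where each $f_{ij}\in\R[x]$ has at most $t$ monomials. Then $f$ has at most $2E(16sm^2t+1)+1$ distinct real roots.
\end{Thm}

By part b), a polynomial estimate for $E(k)$ implies Koiran's real $\tau$-conjecture. That conjecture implies that the permanent has no constant-free arithmetic circuits of polynomial size \cite{Ko}. The substance of part a) is a construction of Liu, Qin and Sun \cite{LQS}; we only transfer it to generic families.

\subsection{The three steps of the proof}\

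\emph{Step 1. Normal forms.} In Section \ref{nform} we follow \cite{IY2} and write the return map as a composition of $n$ singular and $n$ regular maps. We then truncate the resonant normal forms. After this each singular map satisfies a single Pfaffian equation of degree $O(k)$, whatever the resonance.

\emph{Step 2. The Khovanskii reduction.} In Section \ref{khov} we count simple fixed points when the regular maps are polynomials. This takes $n$ eliminations, and each of them doubles a degree.

\emph{Step 3. Deformation to a polynomial system.} In Section \ref{deform} we deform the regular maps into their interpolation polynomials of degree $8k+1$. Whenever fixed points collide, we make the resulting multiple point an interpolation node, so that it survives. If the jet of the regular maps avoids a set of large codimension, this happens at most $4k$ times. Section \ref{proof} shows that generic families avoid that set.

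\smallskip
In \cite{IY2,Ka} the Khovanskii reduction is applied to the smooth system itself. In \cite{Ka} this takes up to $7k$ eliminations, followed by an argument from stratification theory. Step 3 removes the need for both the extra eliminations and the stratification. Interpolation was used to handle merging points in \cite{GY}. Deforming towards a polynomial model while keeping each multiple cycle that appears is also the scheme of \cite[\S\S4--5]{Gu}, where it is applied to vector fields without explicit bounds. Here it is applied to functions of one variable, and this makes the degree linear in $k$.

Theorem \ref{lower} is proved in Section \ref{low}.

\section{Normal forms and the basic system}\label{nform}

In Sections \ref{nform}--\ref{proof} we fix $k$ and put
\[
q=4k+1,\qquad d=2q-1=8k+1.
\]

\subsection{Polynomial normal forms}
A vertex of an elementary polycycle has both an incoming and an outgoing orbit. Hence it is a hyperbolic saddle or has exactly one zero eigenvalue. Its \emph{order} $\mu$ is $0$ for a nonresonant saddle. For a resonant saddle it is the index of the first nonzero coefficient of the formal orbital normal form. For a point with a zero eigenvalue it is the multiplicity minus one. The \emph{type} of a vertex records which of these cases occurs, the order, and the resonance if there is one.

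We use the following results of Ilyashenko and Yakovenko; they are also stated in \cite[\S2]{Ka}.

\begin{Thm}[\cite{IY1}, {\cite[\S1]{IY2}}]\label{IY}
\textup{a)} Let a smooth family have a vertex of finite order $\mu$ at $\eps=\eps_*$, and let $r<\infty$. A local change of phase coordinates, of class $C^r$ jointly in the phase variables and $\eps$, and multiplication by a nonvanishing function bring the family to one of the forms
\begin{align*}
S_0:&\quad \dot x=x, &&\dot y=-\lb y,\qquad \lb>0;\\
S_\mu:&\quad \dot x=x\bigl(b/a+P(x^ay^b)\bigr), &&\dot y=-y;\\
D_\mu:&\quad \dot x=Q(x), &&\dot y=-y.
\end{align*}
Here $a,b$ are coprime positive integers and
\[
P(u)=\sum_{i<\mu}\lb_iu^i\pm u^\mu(1+\lb_\mu u^\mu),\qquad
Q(x)=\sum_{i<\mu}\lb_ix^i\pm x^{\mu+1}(1+\lb_\mu x^\mu).
\]
The parameters $\lb$ depend continuously on $\eps$, and $\lb_i(\eps_*)=0$ for $i<\mu$.

\textup{b)} In a generic $k$-parameter family every elementary polycycle has at most $k$ vertices, and the orders of its distinct vertices add up to at most $k$.
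\end{Thm}

Let $\gm$ be an elementary polycycle of $v_{\eps_*}$ with $n$ vertices that satisfies the conclusion of b). In each normal form at most two orbits leave the origin. Since equally many arcs enter and leave a vertex, each vertex occurs in $\gm$ at most twice.

A \emph{subpolycycle} is a polycycle made of some of the arcs of $\gm$. It is determined by saying, for each arc, either that the arc is unused or which of at most two arcs follows it. So there are at most $3^n$ subpolycycles.

\subsection{Correspondence maps}
Take normal charts of class $C^{d+2}$, and in each of them the box $|x|,|y|\le\delta$. Near a vertex every arc lies on an axis or is tangent to the $x$-axis, and $|x|,|y|$ are monotone along it. So for small $\delta$ the boxes are disjoint, and every arc consists of an initial piece in a box, a middle piece outside the boxes, and a terminal piece in a box. It crosses the sides transversally and away from the corners.

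Each passage of a subpolycycle through a vertex has an entrance side and an exit side. On these sides we use the coordinates $\pm x/\delta$ and $\pm y/\delta$, with suitable signs. We keep the letters $P,Q$ for the rescaled polynomials. The map from entrance to exit is then one of those in Table~1, or its inverse if the normal form reverses time. In the table $x$ denotes the entrance coordinate and $y$ the exit coordinate.

\begin{center}
Table 1. Correspondence maps and their Pfaffian equations.

\smallskip
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|c|c|c|}
\hline
Passage & Map & Pfaffian equation\\ \hline
$S_0$ & $y=x^\lb$ & $\lb\,dx/x=dy/y$\\ \hline
$S_\mu$ & $y=\Delta_P(x)$ & $\dfrac{dx}{xP(x^a)}=\dfrac{b/a+P(y^b)}{yP(y^b)}\,dy$\\ \hline
$D_\mu$, opposite sides & $y=Cx,\quad C>0$ & $C\,dx=dy$\\ \hline
$D_\mu$, adjacent sides & $y=\exp\bigl(-\int_x^1du/Q(u)\bigr)$ & $dx/Q(x)=dy/y$\\ \hline
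\end{tabular}
\end{center}

\smallskip
The last map is defined on the interval of those $x<1$ for which $Q>0$ on $[x,1]$.

In the case $S_\mu$ we allow only those $\lb$ for which the moduli of the coefficients of $P$ add up to less than $b/a$. This holds when $\delta$ is small and $\eps$ is near $\eps_*$. Then $\Delta_P$ is an analytic diffeomorphism of $(0,1)$. The function $u=x^ay^b$ satisfies $\dot u=auP(u)$, and the passage takes time $-\log y$. Therefore $y=\Delta_P(x)$ means that either $P(x^a)=0$ and $y^b=x^a$, or $P$ has no zero on the segment between $x^a$ and $y^b$ and
\begin{equation}\label{int}
\int_{x^a}^{y^b}\frac{du}{auP(u)}=-\log y .
\end{equation}
Differentiating (\ref{int}) gives the equation in the table.

\subsection{Truncation of resonant saddles}
The integers $a,b$ are not bounded in terms of $k$, so neither is the degree of the Pfaffian equation. We remedy this by truncation. Let $l$ be the least integer with $l\max(a,b)\ge d$, and let $\tilde P$ be the sum of the terms of $P$ of degree less than $l$.

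\begin{Lm}\label{trunc}
Put $h=\Delta_{\tilde P}^{-1}\circ\Delta_P$ if $a\ge b$, and $h=\Delta_P\circ\Delta_{\tilde P}^{-1}$ if $a<b$. For $0\le i\le d$ we have $(h-\id)^{(i)}(z)\to0$ as $z\to0^+$ and $\eps\to\eps_*$.
\end{Lm}

\begin{proof}
Use the coordinates $a\log x$ at the entrance and $b\log y$ at the exit. In them $\Delta_P^{-1}$ is the map $G_P(s)=\xi(1)$, where
\[
\frac{d\xi}{d\tau}=\frac ab\,s\,P(e^\xi),\qquad \xi(0)=s.
\]
Fix $\theta>0$ with $3\theta l\max(a,b)<1$. Let $s$ be complex, with $|\operatorname{Im}s|<2$ and $\operatorname{Re}s$ large and negative, and let $\eps$ be near $\eps_*$. On the disc $|\xi-s|\le\theta|s|$ we have $e^\xi=O(e^{(1-\theta)\operatorname{Re}s})$. So on this disc the right-hand side of the equation has modulus less than $\theta|s|$ and Lipschitz constant at most $1$. The same is true for $\tilde P$. Both solutions therefore stay in the disc for $0\le\tau\le1$.

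Put $\kappa=1+aP(0)/b$, so that $|\kappa-1|<\theta$. Gronwall's inequality gives, uniformly in $\eps$,
\[
G_P(s)-\kappa s=O\bigl(e^{(1-2\theta)\operatorname{Re}s}\bigr),\qquad
G_{\tilde P}(s)-G_P(s)=O\bigl(e^{l(1-2\theta)\operatorname{Re}s}\bigr).
\]
By Cauchy's formula the same estimates hold for every derivative at real $s$. In particular $G_P^{-1}(s)=s/\kappa+O(1)$, and the derivatives of $G_P$ and $G_P^{-1}$ are bounded. It follows that each of $G_{\tilde P}\circ G_P^{-1}$ and $G_P^{-1}\circ G_{\tilde P}$ has the form $s+R(s)$, where $R^{(i)}(s)=O(e^{l(1-3\theta)s})$ for every $i\ge0$.

With $c=\max(a,b)$ we obtain $h(z)=z\exp\bigl(R(c\log z)/c\bigr)$. Hence
\[
(h-\id)^{(i)}(z)=O\bigl(z^{\,1-i+cl(1-3\theta)}\bigr).
\]
The exponent is positive for $i\le d\le cl$.
\end{proof}

A \emph{model family} is one of the four families of Table~1, with $P$ replaced by $\tilde P$, or the family of inverse maps. Its parameter is $C$ in the third row and $\lb$ in the other rows. Each passage of a subpolycycle has its model family.

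Below, \emph{definable} means definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. We use the following facts from \cite{DM}. Derivatives of definable functions are definable. A definable set is a finite union of $C^1$ submanifolds. Its dimension does not increase under closure or under definable maps. If a definable set is mapped definably to $\R^m$ with fibers of dimension at most $m'$, its dimension is at most $m+m'$.

\begin{Lm}\label{model}
\textup{a)} A model family is a definable family of analytic diffeomorphisms between open intervals.

\textup{b)} Away from the zeros of the denominators, the graph of each model map satisfies an equation
\[
\frac{U(x)}{A(x)}\,dx=\frac{V(y)}{B(y)}\,dy,
\]
where $A,B,U,V$ are nonzero polynomials of degree at most $d$, and $U,V$ do not vanish on the graph.

\textup{c)} The model families of a subpolycycle have at most $3k$ parameters in total.
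\end{Lm}

\begin{proof}
a) By partial fractions, the integrals in (\ref{int}) and Table~1 are expressed through semialgebraic functions, logarithms and arctangents.

b) This is read from the table. The choice of $l$ bounds the degrees for $S_\mu$, and $\deg Q\le2k+1$. If $\tilde P\equiv0$, the map is a power and we use the first row.

c) A passage has at most $\mu+1$ parameters, and a vertex occurs at most twice. The total is at most $2k+n\le3k$.
\end{proof}

\subsection{The basic system}
Fix $n$ model families, indexed by $j\in\mathbb Z/n$. Write
\[
j^dg(y)=\bigl(y,g(y),g'(y),\dots,g^{(d)}(y)\bigr)\in J=\R^{d+2},
\]
and use the maximum norm on $J$ and $J^n$.

\begin{Def}
A \emph{basic system} consists of compact nondegenerate segments $X_j,Y_j$, maps $\Delta_j$ from the $j$th model family with $\Delta_j(X_j)=Y_j$, and $C^d$ diffeomorphisms $g_j:Y_j\to X_{j+1}$, such that the \emph{return map}
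\begin{equation}\label{ret}
\pi=\Delta_1\circ g_n\circ\dots\circ\Delta_2\circ g_1:\ Y_1\to Y_1
\end{equation}
is increasing. The system is \emph{analytic} if the $g_j$ are analytic, and \emph{polynomial} if they are polynomials of degree at most $d$. It is \emph{$\eta$-close} to $\beta\in J^n$ if $|j^dg_j(y)-\beta_j|\le\eta$ for all $j$ and all $y\in Y_j$.
\end{Def}

A fixed point $t$ of $\pi$ has an \emph{orbit}, given by $y_1(t)=t$ and $y_{j+1}(t)=\Delta_{j+1}(g_j(y_j(t)))$. Each $y_j(t)$ determines $t$. The two ends of $Y_1$ are fixed points, and their orbits consist of the ends of the $Y_j$.

Now consider a subpolycycle $\gm'$. Let $f_j(y,\eps)$ be the transition map along the middle piece of its $j$th arc, and let $y_j^*$ be the coordinate of that arc on the exit side. The \emph{jet of $\gm'$} is the point $\beta(\gm')$ with components $j^df_j(\cdot,\eps_*)(y_j^*)$. Its first derivative coordinates are nonzero.

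\begin{Prop}\label{basic}
Let $N\ge1$ and $\eps_\nu\to\eps_*$. Suppose that $v_{\eps_\nu}$ has more than $3^nN$ closed orbits in the $1/\nu$-neighborhood of $\gm$. Then there is a subpolycycle $\gm'$ with the following property. For every $\eta>0$, some basic system with the model families of $\gm'$ is $\eta$-close to $\beta(\gm')$ and has more than $N$ fixed points.
\end{Prop}

\begin{proof}
No closed orbit lies in a single box. So for large $\nu$ each of our orbits alternately crosses a box and follows the middle piece of an arc. On the sphere a closed orbit meets a transversal segment at most once, so no arc is followed twice. Each orbit thus follows a subpolycycle. After passing to a subsequence, more than $N$ orbits follow the same $\gm'$.

Let $X_j$ and $Y_j$ be the smallest segments containing the points at which these orbits enter and leave a box at the $j$th passage. The correspondence maps and the $f_j$ are monotone and defined on intervals. Hence they map these segments onto each other. As $\nu\to\infty$ the segments shrink to points of $\gm'$, so the jets of $f_j(\cdot,\eps_\nu)$ on $Y_j$ tend to the components of $\beta(\gm')$.

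At each resonant saddle replace $\Delta_P$ by $\Delta_{\tilde P}$, and absorb $h^{\pm1}$ into the adjacent map $f_j$. The segments at a saddle shrink to $0$, so by Lemma \ref{trunc} the limit of the jets does not change.
\end{proof}

\section{The Khovanskii reduction for polynomial systems}\label{khov}

The following lemma is a version of Khovanskii's theorem \cite{Kh} for separated variables; compare \cite{BS}.

\begin{Lm}\label{Kh}
Let $\Omega_1,\dots,\Omega_n\subset\R$ be bounded open sets, and let $\Phi_1,\dots,\Phi_n$ be smooth functions on $\Omega=\prod\Omega_j$. Suppose that for each $j$ there is a function $T_j(y_j)$ without zeros in $\Omega_j$ such that $T_j$ and all the products $T_j\,\partial\Phi_i/\partial y_j$ are polynomials in $y_j$ alone, have degree at most $K$, and vanish on $\partial\Omega_j$. Then the system $\Phi_1=\dots=\Phi_n=0$ has at most $2^{n(n-1)/2}\,n!\,K^n$ nondegenerate solutions.
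\end{Lm}

\begin{proof}
Take $N$ nondegenerate solutions. For $s=0,\dots,n$ we construct a system
\begin{equation}\label{mixed}
\Phi_1=c_1,\ \dots,\ \Phi_{n-s}=c_{n-s},\qquad G_1=\dots=G_s=0
\end{equation}
with at least $N$ nondegenerate solutions in $\Omega$, where $G_i$ is a polynomial of degree at most $2^{i-1}K$ in each variable. For $s=0$ it is the given system.

Suppose that (\ref{mixed}) has been constructed and $s<n$. Multiply the $j$th column of its Jacobian matrix by $T_j$, and let $G$ be the determinant. Then $G$ is a polynomial that vanishes on $\partial\Omega$. Its degree in each variable is at most $K+\sum_{i\le s}2^{i-1}K=2^sK$.

Nondegenerate solutions survive small changes of the constant terms. By Sard's theorem we may therefore assume that the $n-1$ equations other than $\Phi_{n-s}=c_{n-s}$ have independent differentials on their solution set $\Gamma$. This set is a smooth curve, closed in $\Omega$. On $\Gamma$ the function $G$ vanishes exactly at the critical points of $\Phi_{n-s}|_\Gamma$.

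On each component of $\Gamma\cap\{G\ne0\}$ the function $\Phi_{n-s}$ is strictly monotone. So the component is an open arc and contains at most one of our $N$ solutions. Moreover $G$ tends to $0$ at both ends of the arc, because $\Gamma\cap\{|G|\ge\eta\}$ is compact for $\eta>0$. Hence for small $\eta$ the equation $|G|=\eta$ has at least $2N$ solutions on $\Gamma$. Choose $\eta$ so that $\pm\eta$ are regular values of $G|_\Gamma$. One of the polynomials $G\mp\eta$ then has at least $N$ simple zeros on $\Gamma$, and we take it as $G_{s+1}$.

For $s=n$ the system is algebraic. Bezout's theorem on $(\mathbb{CP}^1)^n$ gives $N\le n!\prod_{i=1}^n2^{i-1}K$.
\end{proof}

\begin{Prop}\label{poly}
The number of simple fixed points of a polynomial basic system is at most
\[
M_n=2^{n(n-1)/2}\,n!\,(d^2+4d+1)^n+n(2d+2).
\]
\end{Prop}

\begin{proof}
Let $A_j,B_j,U_j,V_j$ be the polynomials that Lemma \ref{model} assigns to $\Delta_j$, and put $R_j=B_j\cdot(A_{j+1}\circ g_j)$. Since $g_j$ is injective on $Y_j$, the polynomial $R_j$ has at most $2d$ zeros there. Remove these zeros and the two ends from $Y_j$, and call the remaining set $\Omega_j$. At most $n(2d+2)$ fixed points have orbits outside $\Omega=\prod\Omega_j$.

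On each component of $\Omega$ put
\[
\Phi_j=\int^{y_j}\frac{V_j}{B_j}-\int^{g_{j-1}(y_{j-1})}\frac{U_j}{A_j}.
\]
By monotonicity, the hypersurface $y_j=\Delta_j(g_{j-1}(y_{j-1}))$ corresponds in this component to a part of a single arc of the graph of $\Delta_j$ on which $A_jB_j\ne0$. So $\Phi_j$ is constant on the hypersurface, and we normalize the constant to be $0$. At points of the hypersurface
\[
d\Phi_j=\frac{V_j(y_j)}{B_j(y_j)}\;d\bigl(y_j-\Delta_j(g_{j-1}(y_{j-1}))\bigr).
\]
Hence at the orbit of a fixed point $t$ the Jacobian of $(\Phi_1,\dots,\Phi_n)$ is a nonzero multiple of $1-\pi'(t)$. Simple fixed points with orbits in $\Omega$ thus give nondegenerate solutions.

The functions $R_j$ and $R_j\,\partial\Phi_i/\partial y_j$ are polynomials in $y_j$ of degree at most $d^2+2d-1$. Let $T_j$ be the product of $R_j$ and the at most $2d+2$ linear factors that vanish at the points of $\partial\Omega_j$. Lemma \ref{Kh} applies with $K=d^2+4d+1$.
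\end{proof}

\section{Deformation to a polynomial system}\label{deform}

Fix $n$ model families with at most $3k$ parameters in total. The aim of this section is the following theorem.

\begin{Thm}\label{reduction}
There is a closed definable set $\Sigma\subset J^n$ of codimension at least $n+k+1$ with the following property. Let $\beta\in J^n\setminus\Sigma$ have nonzero first derivative coordinates. Then for some $\eta>0$ every basic system that is $\eta$-close to $\beta$ has at most $M_n+2q-2$ fixed points.
\end{Thm}

\subsection{The exceptional set}
Let $m_1,\dots,m_s\ge2$ be integers with $\sum(m_i-1)=q$. Then $\sum m_i\le2q=d+1$. Let $S$ be the set of all tuples consisting of parameters of model maps $\Delta_1,\dots,\Delta_n$, points $y^1,\dots,y^s\in\R^n$, and polynomials $g_1,\dots,g_n$ of degree at most $d$, such that for all $i$ and $j$:

\begin{itemize}
\item the numbers $y_j^1,\dots,y_j^s$ are distinct;
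\item $\Delta_{j+1}(g_j(y_j^i))=y_{j+1}^i$ and $g_j'(y_j^i)\ne0$;
\item the germ of the composition (\ref{ret}) has a fixed point of multiplicity at least $m_i$ at $y_1^i$.
\end{itemize}

This set is definable. Map it to $J^n$ by taking the jets $j^dg_j(y_j^1)$. Define $\Sigma$ as the closure of the union of these images over the finitely many choices of $(m_1,\dots,m_s)$.

\begin{Lm}\label{codim}
The codimension of $\Sigma$ is at least $n+k+1$.
\end{Lm}

\begin{proof}
Fix the parameters and the points $y^i$; they range over a set of dimension at most $3k+ns$. Since $\sum m_i\le d+1$, the numbers $g_j^{(r)}(y_j^i)$ with $0\le r<m_i$ are independent linear functionals of $(g_1,\dots,g_n)$.

The second condition prescribes the $ns$ values $g_j(y_j^i)$. The third condition expresses the $q$ derivatives $g_n^{(r)}(y_n^i)$, $1\le r<m_i$, through $g_1,\dots,g_{n-1}$. So the fiber of $S$ has dimension at most $n(d+1)-ns-q$. Therefore
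\[
\dim\Sigma\le n(d+1)+3k-q=n(d+2)-(n+k+1).\qedhere
\]
\end{proof}

\subsection{Interpolation}

\begin{Lm}\label{herm}
Let $\eta\le1/2$, and let $g\in C^d(Y)$ satisfy $|j^dg-\beta_j|\le\eta$ on a segment $Y$. Let $p$ be the polynomial of degree at most $d$ that interpolates $g$ at $d+1$ nodes of $Y$, counted with multiplicity. Then $|j^dp-\beta_j|\le3\eta$ on $Y$.
\end{Lm}

\begin{proof}
By Rolle's theorem $(g-p)^{(i)}$ has a zero in $Y$ for each $i\le d$. Since $p^{(d)}$ is constant, $|(g-p)^{(d)}|\le2\eta$. The length of $Y$ is at most $2\eta\le1$. Integrating from the zeros gives $|(g-p)^{(i)}|\le2\eta$ for all $i\le d$.
\end{proof}

When fewer than $d+1$ nodes are prescribed, we add arbitrary nodes from $Y$.

Fix $\beta$ as in Theorem \ref{reduction}. Choose $\eta_0\le1/2$ such that the closed $\eta_0$-neighborhood of $\beta$ misses $\Sigma$ and all its points have nonzero first derivative coordinates.

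The \emph{excess} of an analytic basic system is the sum of $m(t)-1$ over its fixed points $t$, where $m(t)$ is the multiplicity. If $\pi=\id$, the excess is infinite.

\begin{Lm}\label{excess}
An analytic basic system that is $\eta_0/3$-close to $\beta$ has excess less than $q$.
\end{Lm}

\begin{proof}
Otherwise there are distinct fixed points $t_i$ and integers $2\le m_i\le m(t_i)$ with $\sum(m_i-1)=q$. Interpolate each $g_j$ at the nodes $y_j(t_i)$ with multiplicities $m_i$. The interpolation polynomials give a point of $S$. By Lemma \ref{herm} its image in $\Sigma$ is within $\eta_0$ of $\beta$, which is a contradiction.
\end{proof}

\subsection{The deformation}

\begin{Lm}\label{step}
Let $9\eta\le\eta_0$. Suppose that an analytic basic system is $\eta$-close to $\beta$, has excess $e$, and has $N$ fixed points counted with multiplicity. Then there is an analytic basic system that is $3\eta$-close to $\beta$, has at least $N$ fixed points counted with multiplicity, and either is polynomial or has excess greater than $e$.
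\end{Lm}

\begin{proof}
Mark the two ends of $Y_1$ and all multiple fixed points. Let $\omega(y)=\prod(y-t)^{m(t)}$, with the product taken over the marked points. By Lemma \ref{excess},
\[
\deg\omega\le2+2e\le2q=d+1.
\]
Let $p_j$ interpolate $g_j$ at the nodes $y_j(t)$ with multiplicities $m(t)$, for all marked $t$. Put
\[
g_j^\tau=(1-\tau)g_j+\tau p_j,\qquad 0\le\tau\le1.
\]
By Lemma \ref{herm} the jets of $g_j^\tau$ are within $3\eta$ of $\beta_j$, so its derivative does not vanish on $Y_j$. Its values at the ends of $Y_j$ do not depend on $\tau$. Thus the $g_j^\tau$ form a basic system with the same segments and the same $\Delta_j$.

Each marked point $t$ remains fixed, with multiplicity at least $m(t)$. So the return map has the form
\[
\pi^\tau(y)=y+\omega(y)F^\tau(y),
\]
where $F^\tau(y)$ is analytic in $(y,\tau)$. By Lemma \ref{excess} no $F^\tau$ vanishes identically.

Call $\tau$ \emph{critical} if $F^\tau$ has a multiple zero in $Y_1$ or a zero at an end of $Y_1$. The critical values form a closed set that does not contain $0$. Until the first critical value, the number of zeros of $F^\tau$ in $Y_1$ is constant. If there is no critical value, the system with $\tau=1$ is the required polynomial system.

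Otherwise take the system at the first critical value $\tau_0$. By Rolle's theorem, $F^{\tau_0}$ has at least as many zeros as $F^0$, counted with multiplicity. The excess has increased, because either a new multiple fixed point has appeared or the multiplicity of a marked point has grown.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Put $\eta=3^{-q-2}\eta_0$. Take a basic system that is $\eta$-close to $\beta$, and $N$ of its fixed points, including the ends of $Y_1$. Approximate each $g_j$ in $C^d(Y_j)$ by a polynomial of unrestricted degree that takes the same values on the orbits of these points. We obtain an analytic basic system that is $3\eta$-close to $\beta$ and has at least $N$ fixed points.

Apply Lemma \ref{step} repeatedly. The choice of $\eta$ allows $q$ applications, and by Lemma \ref{excess} the excess stays below $q$. So within $q$ applications we reach a polynomial system with at least $N$ fixed points counted with multiplicity. Its excess is at most $q-1$, so its multiple fixed points contribute at most $2q-2$. By Proposition \ref{poly} the simple ones contribute at most $M_n$.
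\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\subsection{The estimate}
Put $N_n=2^{n(n-1)/2}\,n!\,(146k^2)^n$. This sequence is increasing. We have $n(2d+2)+2q-2\le n(3d+1)$, and
\[
(d^2+4d+1)+(3d+1)=64k^2+72k+10\le146k^2.
\]
Hence $M_n+2q-2\le N_n$. Also $3^nN_n$ is at most the right-hand side of (\ref{main}), since $3\cdot146<21^2$.

Let $\mathcal G$ be a dense $G_\delta$ set of families on which Theorem \ref{IY}~b) holds. Call an elementary polycycle of a family in $\mathcal G$ \emph{bad} if it violates (\ref{main}) when all closed orbits are counted. Proposition \ref{basic} and Theorem \ref{reduction} give the following.

\begin{Lm}\label{bad}
Let $\gm$ be bad. For any normal charts at its vertices and any sufficiently small $\delta$, some subpolycycle $\gm'$ has its jet $\beta(\gm')$ in the set $\Sigma$ defined by its model families.
\end{Lm}

It remains to show that the families with a bad polycycle form a meagre set.

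\subsection{Perturbations away from the vertices}
Fix a countable base of discs on $\mathbb S^2$, and let $Z$ be the closure of a finite union of them. Let $\mathcal X_Z$ be the Fr\'echet space of smooth vector fields supported in $Z$. Let $\mathcal B_Z$ consist of the families in $\mathcal G$ that have a bad polycycle whose vertices lie outside $Z$ and whose arcs all meet the interior of $Z$. The countably many sets $\mathcal B_Z$ cover all families with a bad polycycle.

\begin{Lm}\label{slice}
For every family $v$, the set of $w\in\mathcal X_Z$ with $v+w\in\mathcal B_Z$ is meagre.
\end{Lm}

\begin{proof}
Outside $Z$ all the families $v+w$ coincide, so they share their normal charts. For each type of order at most $k$, cover the pairs $(p,\eps)$, where $p\notin Z$ is a possible vertex of that type, by countably many small normal charts. Take the charts disjoint from $Z$ and centered at points of that type. In such a chart every point of the same type lies at the origin and has $\lb_i=0$ for $i<\mu$.

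With $\delta$ rational, there are only countably many choices of charts, boxes, sides and signs for a subpolycycle. Fix one choice. It determines the model families and the set $\Sigma$. By Lemma \ref{bad} it suffices to show that only a meagre set of $w$ admits a polycycle with these data, with all arcs meeting the interior of $Z$, and with jet in $\Sigma$.

Consider such a polycycle of $v_{\eps_*}+w_*$, with $n$ arcs and exit coordinates $y^*\in\R^n$. For $(y,\eps,w)$ near $(y^*,\eps_*,w_*)$, the transition maps along the middle pieces define a point
\[
\beta(y,\eps,w)=\bigl(j^df_j(\cdot,\eps,w)(y_j)\bigr)_{j=1}^n\in J^n.
\]
It is $C^1$ in $y$, in $\eps$ and along finite-dimensional spaces of fields $w$. It and these derivatives are continuous in $(y,\eps,w)$.

On the $j$th arc choose a small flow box inside $Z$ that meets the middle pieces in a single segment. Give it coordinates $(t,s)$ in which the field is $\partial_t$ and the arc is $s=0$. Consider the fields $\chi(t,s)s^i\partial_s$ for $0\le i\le d$, where $\chi\ge0$ is a bump function that is independent of $s$ near the arc and is not identically zero on it. The $i$th field produces a first variation of $f_j$ that vanishes at $y_j^*$ to order exactly $i$. It does not change the germs of the other transition maps.

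Let $\mathcal C\subset\mathcal X_Z$ be the span of these $n(d+1)$ fields. The map $(y,c)\mapsto\beta(y,\eps_*,w_*+c)$, $c\in\mathcal C$, is then a submersion at $(y^*,0)$. This property persists for $(y,\eps)$ in a compact neighborhood $\mathcal K$ of $(y^*,\eps_*)$ and $w$ in an open neighborhood $\mathcal U$ of $w_*$.

The set of $w\in\mathcal U$ for which $\beta(\mathcal K,w)$ meets $\Sigma$ is closed in $\mathcal U$. Since $\operatorname{codim}\Sigma>n+k=\dim\mathcal K$, the preimage of $\Sigma$ over a coset of $\mathcal C$ has dimension less than $\dim\mathcal C$. So the set has measure zero in every such coset, and it is nowhere dense.

Finally, a polycycle with our data is determined by $(y,\eps,w)$ and the $n$ travel times along its middle pieces. These tuples lie in a separable metric space. So countably many of the neighborhoods just constructed account for all such polycycles.
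\end{proof}

\subsection{Genericity}
A family belongs to $\mathcal B_Z$ if and only if it lies in $\mathcal G$ and there exist a parameter $\eps_*$, vertices, points on the arcs, a sequence $\eps_\nu\to\eps_*$, and initial points and periods of the required closed orbits of the fields $v_{\eps_\nu}$. These objects range over a Polish space, and the conditions on them are Borel. So $\mathcal B_Z$ is a projection of a Borel set, and it has the Baire property \cite[Theorem 21.6]{Ke}.

The set $\{(v,w):v+w\in\mathcal B_Z\}$ is the image of $\mathcal B_Z\times\mathcal X_Z$ under a homeomorphism of the product space. Its sections at fixed $v$ are meagre by Lemma \ref{slice}. By the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Ke}, a set with the Baire property in a product of Polish spaces is meagre if and only if residually many of its sections are meagre. Hence $\mathcal B_Z\times\mathcal X_Z$ is meagre, and so is $\mathcal B_Z$. This proves the Main Theorem. \qed

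\section{Proof of Theorem \ref{lower}}\label{low}

\subsection{Words and polycycles}
A \emph{word of length $L$} is a composition of increasing affine maps and $L$ power maps $x\mapsto x^{\rho_j}$, where $\rho_j>0$ and $\prod\rho_j=1$. We consider it on a segment on which all the powers have positive arguments. We may always lengthen a word by inserting powers with exponent $1$. Such compositions are the standard model for hyperbolic polycycles \cite{P}. The next proposition is a smooth counterpart of the realization theorem in \cite{LQS}.

\begin{Prop}\label{real}
Let $W$ be a word of length $L\ge3$ such that $W-\id$ changes sign $N$ times. Then $E(k)\ge N$ for all $k\ge L+1$.
\end{Prop}

\begin{proof}
After an affine conjugation, $W$ is the composition of the maps $X_{j+1}=a_j+b_jX_j^{\rho_j}$, $j=1,\dots,L$, with $b_j>0$. Using a partition of unity, construct a vector field for which a convex $L$-gon is a polycycle with saddles of hyperbolicity ratios $\rho_j$. Include it in a family in which $L$ parameters split the $L$ connections and one more changes $\rho_1$. Keep the remaining parameters fixed.

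Let $x_j$ be a coordinate on a transversal before the $j$th saddle, equal to zero on its stable separatrix and positive on the inner side. By \cite{M}, see also \cite[Ch.~5]{R}, the transition maps are
\[
x_{j+1}=\sigma_j+C_j\,x_j^{\rho_j}(1+o(1)),\qquad x_j\to0^+,
\]
uniformly in the parameters. Here $C_j>0$ is continuous, and $\sigma_j,\rho_j$ are smooth functions of the parameters. Use $\sigma=(\sigma_1,\dots,\sigma_L)$ and $\theta=\prod\rho_j-1$ as local parameters. By the inverse function theorem this description also holds for all nearby families. For them the exponents $\rho_j(0,0)$ change slightly, which preserves the $N$ sign changes of the word.

For small $s>0$ put $s_1=s$ and $s_{j+1}=C_j(0,0)\,s_j^{\rho_j(0,\theta)}/b_j$. Then
\[
\log s_{L+1}=(1+\theta)\log s+O(1).
\]
By the intermediate value theorem there is $\theta=O(1/|\log s|)$ with $s_{L+1}=s$. Put $\sigma_j=a_js_{j+1}$ and $x_j=s_jX_j$. Since $|\sigma|$ is at most a positive power of $s$, we have $s_j^{\rho_j(\sigma,\theta)-\rho_j(0,\theta)}\to1$ as $s\to0$. So in the coordinate $X_1$ the return map converges uniformly to the word.

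We obtain $N$ closed orbits tending to the polycycle, for every family in an open set. This open set meets every residual set. In a generic family these orbits are isolated, because by the Main Theorem only finitely many closed orbits lie near the polycycle.
\end{proof}

For every $j\ge1$, Liu, Qin and Sun \cite[\S2]{LQS} construct a word of length less than $5.07\,\Lambda^j$ with $367^j$ simple fixed points, where $\Lambda=101+\sqrt{10593}$. Their proof is computer assisted. Since $\log367/\log\Lambda>1.1105$, Proposition \ref{real} gives part a) of Theorem \ref{lower}.

\subsection{Products as commutators}
For part b) we compute products by commutators, an idea familiar from \cite{BC}.

For a segment $I$, consider the smooth families $W_\tau$ of words of length at most $L$ that are defined near $I$ and satisfy $W_0=\id$. Let $\mathcal V_L(I)$ be the closure in $C^\infty(I)$ of their velocities $\partial_\tau W_\tau|_{\tau=0}$. Let $\mathcal V_L$ be the set of smooth functions on $\R$ that belong to $\mathcal V_L(I)$ for every $I$. Write $[\phi,\psi]=\phi\psi'-\phi'\psi$.

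\begin{Lm}\label{calc}
\textup{a)} Affine functions belong to $\mathcal V_0$. Each $\mathcal V_L$ is closed under multiplication by real numbers, and $\mathcal V_L+\mathcal V_{L'}\subset\mathcal V_{L+L'}$.

\textup{b)} If $\phi,\psi\in\mathcal V_L$, then $[\phi,\psi]\in\mathcal V_{4L}$.

\textup{c)} $e^{\alpha x}\in\mathcal V_4$ for every real $\alpha$.
\end{Lm}

\begin{proof}
a) Use affine families, rescale $\tau$, and compose families.

b) By continuity we may assume that $\phi,\psi$ are the velocities of families $W,V$. The family $\tau\mapsto V_\tau^{-1}\circ W_s^{-1}\circ V_\tau\circ W_s$ has velocity $(\psi\circ W_s)/W_s'-\psi$. Divide by $s$ and let $s\to0$.

c) Let $\alpha>0$ and $h(x)=(1+x/R)^{\alpha R}$. As $R\to\infty$, the map $h$ tends to $e^{\alpha x}$ with all derivatives on every segment. Conjugation by $h$ adds $2$ to the length and turns a velocity $\phi$ into $(\phi\circ h)/h'$. Taking $\phi=1$ gives $e^{-\alpha x}\in\mathcal V_2$. Hence
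\[
x^2=\lim_{\alpha\to0^+}2(e^{-\alpha x}-1+\alpha x)/\alpha^2\in\mathcal V_2.
\]
Taking $\phi=x^2$ now gives $e^{\alpha x}\in\mathcal V_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}~b)]
Put $\phi_{ij}(x)=f_{ij}(e^x)$. Add factors equal to $1$ so that the number of factors in each product is a power of two, $m'<2m$. Arrange the factors at the leaves of a complete binary tree. Choose numbers $\alpha_1,\dots,\alpha_{m'}$ with sum $0$ such that at each internal node the sums over the two subtrees differ. A generic choice has this property.

By Lemma \ref{calc}, $e^{\alpha_jRx}\phi_{ij}\in\mathcal V_{4t}$ for every $R$. So their iterated bracket along the tree belongs to $\mathcal V_{4tm'^2}$. We have
\[
[e^{\alpha Rx}\phi,\,e^{\alpha'Rx}\psi]=e^{(\alpha+\alpha')Rx}\bigl((\alpha'-\alpha)R\,\phi\psi+[\phi,\psi]\bigr).
\]
Therefore the iterated bracket is a polynomial in $R$ of degree at most $m'-1$, and its coefficient of $R^{m'-1}$ is a nonzero constant times $\prod_j\phi_{ij}$. Divide by $R^{m'-1}$, let $R\to\infty$, and sum over $i$. We find that $\phi(x)=f(e^x)$ belongs to $\mathcal V_L$ with $L=16sm^2t$.

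Suppose that $f$ has $N$ distinct positive roots. For small $\eta>0$ the function $|\phi|-\eta$ changes sign at least $2N$ times. So one of the functions $\phi\pm\eta\in\mathcal V_L$ changes sign at least $N$ times. The same is then true of a velocity close to it, and of $W_\tau-\id$ for the corresponding family and small $\tau$. Proposition \ref{real} gives $N\le E(L+1)$. It remains to apply the same argument to $f(-x)$ and to allow for the root $0$.
\end{proof}

\begin{Rem}
By \cite[\S2]{LQS}, a word of length $L$ with $N$ simple fixed points yields a polynomial vector field of degree $O(\sqrt L)$ with $N$ limit cycles. Adding a small generic constant to a word turns its sign changes into simple fixed points. So the proof above also shows that a polynomial estimate for $H(D)$, as requested in Smale's 13th problem, would imply the real $\tau$-conjecture.
\end{Rem}

\end{document}
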